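\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nak}{\mathrm{Nak}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\Dbar}{\overline{\partial}}
\newcommand{\deldel}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[An obstruction to smooth approximation]
{Nakano positivity of singular Hermitian metrics: \\
An obstruction to smooth approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

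\begin{abstract}
We show that a Nakano positive singular Hermitian metric need not be, even locally, an increasing limit of smooth metrics whose Nakano curvature is uniformly bounded below. Examples exist in every dimension $n\geq 3$ and every rank $r\geq 2$. This answers a question of Inayama in the negative. It also shows that Nakano positivity in the sense of Inayama--Matsumura is strictly more general than in the sense of de Cataldo and Guan--Mi--Yuan. The proof rests on a rigidity theorem: for certain isolated singularities, every approximation from below by Nakano semi-positive metrics converges uniformly in ratio up to the singular point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec-1}

A semi-positively curved singular metric on a line bundle is locally an increasing limit of smooth semi-positively curved metrics. Convolution gives the same statement for Griffiths semi-positivity in any rank \cite{BP08, Rau15}. Nakano positivity is more delicate. The curvature of a singular metric on a vector bundle may fail to exist as a measure \cite{Rau15}, and three conditions have been proposed in its place (see Section \ref{Sec-2}).
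\begin{itemize}
\item[(S)] The metric is an increasing limit of \emph{smooth} metrics that are almost Nakano positive (de Cataldo \cite{deC98}, Guan--Mi--Yuan \cite{GMY}).
\item[(A)] The same holds with approximating metrics that are smooth only outside \emph{analytic subsets} (Inayama--Matsumura \cite{IM}).
\item[(L)] The $\Dbar$-equation is solvable with optimal $L^2$-estimates (Deng--Ning--Wang--Zhou \cite{DNWZ23}, Inayama \cite{Ina22}).
\end{itemize}

Inayama and Matsumura proved that (A) implies (L) \cite[Theorem 1.2]{IM}. They also proved (A) for direct images of adjoint bundles under additional hypotheses \cite[Theorem 1.1]{IM}, and (L) for direct images was later obtained in general \cite{IMW}. Recently, Watanabe \cite{Wat26} showed that (L) implies (A). His approximations are equisingular, and they are smooth everywhere when the Lelong numbers of $\log\det h^*$ vanish. The following problems remain.
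\begin{enumerate}
\item[(1)] Can the analytic subsets be dispensed with, that is, do (A) and (L) imply (S)? The local form of this problem is \cite[Question 7.1]{Ina22}.
\item[(2)] If not, what prevents a singularity from being smoothed?
\item[(3)] Does strict positivity on a projective manifold help?
\end{enumerate}

Several particular smoothing procedures are known to destroy Nakano positivity (see \cite[Section 1]{Wat26} and the references there). Our main result shows that no procedure can succeed, so the answer to Problem (1) is negative. Let $\B^n\subset\C^n$ be the unit ball and $\omega_{\st}:=\deldel|z|^2$.

\begin{theo}\label{thm-main}
Let $n\geq 3$ and $r\geq 2$, and set $Z:=\B^n\cap\{z_1=z_2=z_3=0\}$. There is a singular Hermitian metric $h$ on $\B^n\times\C^r$ with the following properties.
\begin{itemize}
\item[(a)] The dual metric $h^*$ is continuous on $\B^n$. On $\B^n\setminus Z$, the metric $h$ is smooth and $\ai\Theta_h\geq_\Nak\omega_{\st}\otimes\Id$. In particular, $h$ satisfies {\rm(A)} and {\rm(L)}.
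\item[(b)] Let $U\subset\B^n$ be an open set meeting $Z$, and let $C\geq 0$. There is no sequence of $C^2$ Hermitian metrics $h_\nu$ on $U\times\C^r$ such that
\[
\ai\Theta_{h_\nu}\geq_\Nak-C\omega_{\st}\otimes\Id,\qquad h_\nu\leq h,\qquad h_\nu^*\to h^*\ \text{ in }L^1_{\mathrm{loc}}(U).
\]
In particular, no sequence with this curvature bound increases to $h$ almost everywhere, and $h$ does not satisfy {\rm(S)} on $U$.
\end{itemize}
\end{theo}

Thus the converse of \cite[Theorem 1.2]{IM} is false for smooth approximations, and that theorem covers strictly more metrics than the theories of \cite{deC98, GMY}. Likewise, the singular sets in \cite[Theorem 1.1]{Wat26} cannot be removed, even if one gives up equisingularity and allows a fixed loss of positivity.

The next theorem addresses Problem (2). We call a singularity \emph{conical} if the metric becomes a smooth metric on a vector bundle over the blow-up of the singular point. The restriction of this bundle to the exceptional divisor is the \emph{link} (see Definition \ref{def-cone}). We write $\B_\rho:=\{|z|<\rho\}$.

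\begin{theo}\label{thm-rigid}
Let $n\geq2$. Let $h$ have a conical singularity at $0\in\C^n$ whose link is spanned by parallel forms. Then, for every $\eta\in(0,1)$, there is $\e>0$ with the following property. Let $0<\rho<\e$, and let $h'$ be a singular Hermitian metric satisfying {\rm(L)} on a neighborhood of $\overline{\B}_\rho$. If
\[
h'\leq h\ \text{ on }\overline{\B}_\rho\setminus\{0\}\qquad\text{and}\qquad h'\geq(1-\e)h\ \text{ on }\partial\B_\rho,
\]
then $h'\geq(1-\eta)h$ on $\B_\rho\setminus\{0\}$.
\end{theo}

As a consequence, such a singularity cannot be attenuated at all, even by singular approximating metrics.

\begin{theo}\label{thm-uniform}
Let $h$ be as in Theorem \ref{thm-rigid}, defined on a neighborhood $U$ of $0$. Let $h_\nu\leq h$ be singular Hermitian metrics satisfying {\rm(L)} on $U$, with $h_\nu^*\to h^*$ in $L^1_{\mathrm{loc}}(U\setminus\{0\})$. Then, for every $\eta\in(0,1)$ and every compact set $K\subset U$,
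\[
(1-\eta)h\leq h_\nu\leq h\quad\text{on }K\setminus\{0\}\quad\text{for all large }\nu.
\]
\end{theo}

Problem (3) also has a negative answer.

\begin{theo}\label{thm-proj}
Let $X$ be a smooth projective threefold with a K\"ahler form $\omega$, and let $x\in X$. Let $E$ be a vector bundle of rank at least two and $A$ an ample line bundle on $X$. For all large $k$, the bundle $E\otimes A^{k}$ has a singular Hermitian metric $H$ that is smooth with $\ai\Theta_H\geq_\Nak\omega\otimes\Id$ on $X\setminus\{x\}$, satisfies {\rm(A)}, and does not satisfy {\rm(S)} for any lower bound.
\end{theo}

For $n=1$ or $r=1$, Nakano and Griffiths positivity coincide, so local smooth approximations exist. Hence \cite[Question 7.1]{Ina22} is now decided for every pair $(n,r)$ except $n=2$, $r\geq2$. We do not settle that case. Nor do we treat sequences that are not bounded above by $h$.

Several ideas used below come from earlier work. Parallel holomorphic forms arise in the hard Lefschetz theorem for semi-positive bundles \cite{Tak95, DPS01, Wat26}. The model example is the identity of $T_{\PP^2}$, which reflects the classical fact that $T_{\PP^2}$ is Nakano semi-positive but not Nakano positive. Extracting information about a metric from nearly extremal $L^2$-estimates is the method of \cite{DNWZ23}, and our test forms imitate the equality case of the Brascamp--Lieb inequality \cite{BL76}. Singularities are studied through extensions to a blow-up in \cite{CS20}, and monads go back to \cite{Hor64}.

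\section{Notions of Nakano positivity and preliminary results}\label{Sec-2}

This section fixes the three notions of positivity and introduces conical singularities.

A \emph{singular Hermitian metric} $h$ is a measurable Hermitian metric that is finite and positive definite almost everywhere. It is \emph{Griffiths semi-positive} if $\log|e|_{h^*}$ is psh (plurisubharmonic) for every local holomorphic section $e$ of the dual bundle. In that case $h^*$ is defined everywhere, upper semi-continuous, and locally bounded.

Pointwise inequalities are read on the duals, so $h'\geq ch$ means $h'^*\leq c^{-1}h^*$. Suppose that $h'$ is Griffiths semi-positive and $h^*$ is continuous. Then $h'\leq h$ holds everywhere as soon as it holds almost everywhere.

\begin{defi}[Conditions (A) and (S), \cite{IM, deC98, GMY}]
Let $(X,\omega)$ be a Hermitian manifold and $\theta$ a continuous real $(1,1)$-form. A singular Hermitian metric $h$ with $h^*$ upper semi-continuous \emph{satisfies} (A) \emph{with lower bound} $\theta$ if each member $X'\Subset X$ of some exhaustion of $X$ carries the following data:
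\begin{itemize}
\item proper analytic subsets $\Sigma_\nu\subset X'$, and $C^2$ metrics $h_\nu$ on $X'\setminus\Sigma_\nu$ that increase to $h$ outside $\bigcup_\nu\Sigma_\nu$;
\item continuous functions $0\leq\lambda_\nu\leq\lambda$ on $\overline{X'}$ such that $\lambda_\nu\to0$ almost everywhere and $\ai\Theta_{h_\nu}\geq_\Nak(\theta-\lambda_\nu\omega)\otimes\Id$.
\end{itemize}
In Condition (S), the $h_\nu$ are instead required to be $C^2$ and increasing on all of $X'$, and to converge to $h$ outside a closed set of measure zero.
\end{defi}

\begin{defi}[Condition (L), \cite{Ina22}]
Let $U\subset\C^n$ be open. A Griffiths semi-positive singular Hermitian metric $h$ on $U\times\C^r$ \emph{satisfies} (L) if the following holds. Take any Stein open set $\Omega\subset U$, any K\"ahler form $\omega$ and smooth strictly psh function $\Psi$ on $\Omega$, and any $1\leq q\leq n$. Set $R:=[\deldel\Psi\otimes\Id,\Lambda_\omega]$. Then, for every $\Dbar$-closed $f\in L^2_{n,q}(\Omega,\C^r;\omega,he^{-\Psi})$, there is $y$ with $\Dbar y=f$ and
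\begin{equation}\label{eq-L}
\int_\Omega|y|^2_{\omega,h}e^{-\Psi}dV_\omega\leq\int_\Omega\langle R^{-1}f,f\rangle_{\omega,h}e^{-\Psi}dV_\omega,
\end{equation}
provided that the right-hand side is finite.
\end{defi}

We use two known facts from $L^2$-theory.

\begin{lemm}\label{lem-known}
{\rm(1)} A Griffiths semi-positive metric that is $C^2$ and Nakano semi-positive outside a proper analytic subset satisfies {\rm(L)}.

{\rm(2)} If $x$ and $f$ are locally $L^2$ forms and $\Dbar x=f$ outside a proper analytic subset, then $\Dbar x=f$ everywhere.
\end{lemm}

The first statement is the H\"ormander--Demailly theorem \cite{Dem82}. It is also \cite[Theorem 1.2]{IM} for a constant sequence. The second is \cite[Lemme 6.9]{Dem82}.

We identify the blow-up of $\C^n$ at $0$ with the total space of $\OO_{\PP^{n-1}}(-1)$. Let $D\cong\PP^{n-1}$ be the exceptional divisor and $p$ the projection onto $D$.

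\begin{defi}[Conical singularities]\label{def-cone}
Let $h$ be a metric on the trivial bundle $E$ of rank $r$ near $0\in\C^n$. We say that $h$ has a \emph{conical singularity} at $0$ if both of the following hold:
\begin{itemize}
\item $h\leq C|z|^{-2N}\Id$ near $0$ for some $C$ and $N\geq1$;
\item outside $0$, the pair $(E,h)$ is holomorphically isometric to a holomorphic vector bundle $\widetilde E$ with a smooth Hermitian metric on the blow-up.
\end{itemize}
The Hermitian bundle $(F,h_F):=\widetilde E|_D$ is the \emph{link}.

A \emph{parallel form} is an element $s\in H^0(D,\Omega^k_D\otimes F)$ with $0\leq k\leq n-2$ and $\nabla's=0$, where $\nabla'$ is the $(1,0)$-part of the Chern connection. The link is \emph{spanned by parallel forms} if the coefficients of finitely many parallel forms, possibly of different degrees, span the fiber of $F$ at almost every point.
\end{defi}

These properties are preserved when $h$ is multiplied by a smooth positive function on a neighborhood of $0$, because $h_F$ then changes by a constant factor.

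On $\C^n\setminus\{0\}$, set $u:=\log|z|^2$, $\theta_0:=\partial u$, and $\omega_{\FS}:=\deldel u$. Let $\theta_1,\dots,\theta_{n-1}$ be the pull-back of a local unitary coframe on $D$, so that $\omega_{\FS}=\ai\sum_{j\geq1}\theta_j\wedge\bar\theta_j$. We have
\[
dV:=\bigwedge_{j=0}^{n-1}\ai\,\theta_j\wedge\bar\theta_j=du\,d\sigma,
\]
where $d\sigma$ is a fixed unitarily invariant measure on the sphere.

\begin{lemm}\label{lem-radial}
Let $h$ have a conical singularity. Over some neighborhood $\{|z|<\rho_0\}$ of $D$, with $\rho_0<1$, there is a smooth isomorphism $p^*F\cong\widetilde E$ that is holomorphic on every fiber of $p$ and has the following properties. Let $h_0:=p^*h_F$, and let $\Dbar_0$ be the Dolbeault operator of $p^*F$. Then
\[
\Dbar=\Dbar_0+\Xi,\qquad \Xi=\sum_{j\geq1}\Xi_j\,\bar\theta_j,\qquad|\Xi_j|_{h_0}\leq C|z|,
\]
and $(1-C|z|)h_0\leq h\leq(1+C|z|)h_0$.
\end{lemm}

\begin{proof}
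Using local frames, we find a finite open cover $\{U_i\}$ of $D$ and holomorphic homomorphisms $G_i\colon p^*F\to\widetilde E$ on $p^{-1}(U_i)\cap\{|z|<2\rho_0\}$ that equal the identity on $U_i$. Take a partition of unity $\{\chi_i\}$ subordinate to $\{U_i\}$, and set $G:=\sum_i(p^*\chi_i)G_i$. This map is holomorphic on the fibers of $p$ and is the identity on $D$. It is therefore invertible after shrinking $\rho_0$.

We have $\Xi=G^{-1}\sum_i(p^*\Dbar\chi_i)G_i$. The coefficients $\Xi_j$ are smooth, and they vanish on $D$ because $\sum_i\Dbar\chi_i=0$. Finally, $h$ and $h_0$ are smooth on the blow-up and agree on $D$.
\end{proof}

\section{Proof of Theorem \ref{thm-rigid}}\label{Sec-3}

We first compare $h'$ with the model metric $h_0$ through two convex functions of $u$. We then derive an integral inequality from (L) and show that it is incompatible with the growth of these functions toward the origin.

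Throughout this section, $E$ is identified with $p^*F$ by Lemma \ref{lem-radial}. Let $\rho<\rho_0$ and $b:=\log\rho^2$. Let $h'$ satisfy (L) near $\overline\B_\rho$, and assume that $h'\leq h_0$ on $\overline\B_\rho\setminus\{0\}$. Constants $C$ are independent of $h'$ and $\rho$.

Define the $h_0$-self-adjoint endomorphism $\gamma\geq0$ by $h'=h_0((1+\gamma)^{-1}\cdot,\cdot)$, and set
\[
\Gamma(u):=\sup_{\log|z|^2=u}\log\|1+\gamma(z)\|.
\]
Fix a non-zero parallel form $s=\sum_{|K|=k}s_K\theta_K$, normalized by $\int\sum_K|s_K|^2_{h_0}d\sigma=1$. Put $s_K^\flat:=\langle\cdot,s_K\rangle_{h_0}$, which is a local section of $E^*$, and set
\[
\mu(u):=\int_{\log|z|^2=u}\sum_K\langle\gamma s_K,s_K\rangle_{h_0}\,d\sigma
=\int_{\log|z|^2=u}\sum_K|s_K^\flat|^2_{h'^*}\,d\sigma-1.
\]
Thus $0\leq\mu\leq e^\Gamma-1$ for $u\leq b$.

\begin{lemm}\label{lem-convex}
The functions $\Gamma$ and $\mu$ are convex on a neighborhood of $(-\infty,b]$. Moreover,
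\begin{equation}\label{eq-lip}
\Gamma(u')\leq\Gamma(u)+N(u-u')\qquad\text{for }u'\leq u\leq b.
\end{equation}
\end{lemm}

\begin{proof}
A covector $e\in F^*_\zeta$ defines a holomorphic section of $E^*$ along the punctured disc over $\zeta\in D$, and its $h_0^*$-norm is constant. By Griffiths semi-positivity, $\log|e|^2_{h'^*}$ and $|e|^2_{h'^*}$ are subharmonic on this disc. Their maxima and their means over circles are therefore convex in $u$. Taking the supremum over all $\zeta$ and all unit covectors shows that $\Gamma$ is convex. Integrating over $\zeta$ shows that $\mu$ is convex.

Since $h'^*$ is bounded near $0$ and $h_0\leq C|z|^{-2N}\Id$, the function $\Gamma(u)+Nu$ is bounded above as $u\to-\infty$. A convex function with this property is non-decreasing, which gives \eqref{eq-lip}.
\end{proof}

The next proposition is the only place where the $L^2$-estimates are used. Set $\lambda:=11/10$.

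\begin{prop}\label{prop-key}
Let $a<c\leq b$. Assume that $\Gamma\leq\log\lambda$ on $[a,c]$ and that $\epsilon:=e^{c/4}(1+c-a)\leq1$. Let $\kappa$ be a smooth non-decreasing function with $\kappa=0$ on $(-\infty,a]$ and $\kappa=1$ near $c$. Set $\phi(u):=\int_u^c\kappa$ and
\[
I_0:=\int_a^c\kappa^2\,du,\qquad I_1:=\int_a^c\kappa^2\mu\,du,\qquad I_2:=\int_a^c\phi\,\kappa'\mu\,du.
\]
Then
\[
I_1+I_2\leq2\lambda I_1+C\epsilon I_0,
\]
where $C$ is also independent of $a$, $c$, and $\kappa$.
\end{prop}

\begin{proof}
\emph{Step 1: The weight and the K\"ahler form.}
On $(-\infty,c)$, set $\psi:=-2\log\phi$. Then
\begin{equation}\label{eq-psi}
\psi'\geq0,\qquad\psi'^2e^{-\psi}=4\kappa^2,\qquad\psi''e^{-\psi}=2\kappa^2+2\phi\kappa'\geq0.
\end{equation}
Integration by parts gives $\int_a^c\phi\kappa'\,du=I_0$. Hence both $\psi'^2e^{-\psi}$ and $\psi''e^{-\psi}$ have integral $4I_0$.

Let $\delta:=e^{c/4}$, and define
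\[
\omega:=\deldel(u+e^u),\qquad\Psi:=\psi(u)+\delta(u+e^u-a).
\]
On $\{a\leq u<c\}$, we have $0\leq\Psi-\psi\leq\epsilon$ and $e^u\leq\delta^4\leq\epsilon$. Both $\omega$ and $\deldel\Psi$ are diagonal in the coframe $\theta_0,\dots,\theta_{n-1}$. The coefficients $w_j$ of $\omega$ and the eigenvalues $r_j$ of $\deldel\Psi$ with respect to $\omega$ satisfy
\[
w_0=e^u,\quad r_0=\psi''e^{-u}+\delta,\qquad w_j=1+e^u,\quad r_j\geq\delta\quad(j\geq1).
\]
Write an $E$-valued form of bidegree $(n,\bullet)$ as $y=\sum_Jy_J\,\theta_0\wedge\dots\wedge\theta_{n-1}\wedge\bar\theta_J$, and set $w_J:=\prod_{j\in J}w_j$. Then
\begin{equation}\label{eq-norms}
|y|^2_{\omega,h'}dV_\omega=\sum_J\frac{|y_J|^2_{h'}}{w_J}\,dV,\qquad
\langle R^{-1}y,y\rangle_{\omega,h'}dV_\omega=\sum_J\frac{|y_J|^2_{h'}}{w_J\sum_{j\in J}r_j}\,dV.
\end{equation}
Fix $c'\in(a,c)$. We work on the Stein domain $\Omega:=\{u<c',\ z_1\neq0\}$ and write $\|y\|^2:=\int_\Omega|y|^2_{\omega,h'}e^{-\Psi}dV_\omega$.

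\smallskip
\emph{Step 2: The test forms.}
Set $q:=n-1-k$, so that $1\leq q\leq n-1$. Define
\[
v:=\theta_0\wedge s\wedge\frac{\omega_{\FS}^q}{q!},\qquad\xi_0:=\bar\theta_0\wedge\sum_Ks_K^\flat\,\bar\theta_K.
\]
Here $v$ is an $E$-valued $(n,q)$-form and $\xi_0$ is an $E^*$-valued $(0,n-q)$-form. Let $K'$ denote the complement of $K$ in $\{1,\dots,n-1\}$. The only non-zero coefficients of $v$ are the $v_{K'}$, and $v_{K'}$ equals $s_K$ up to a constant of modulus one. Moreover,
\begin{equation}\label{eq-pair}
v\wedge\xi_0=c_0\sum_K|s_K|^2_{h_0}\,dV
\end{equation}
for a constant $c_0$ with $|c_0|=1$.

We have $\Dbar_0v=0$. Indeed, $s$ is holomorphic, $\Dbar\theta_0$ is a multiple of $\omega_{\FS}$, and $s\wedge\omega_{\FS}^{q+1}=0$ for degree reasons on $D$. We also have $\Dbar_0\xi_0=0$, because $\nabla's=0$.

\smallskip
\emph{Step 3: Two $\Dbar$-equations.}
Set $f:=\psi'(u)v$, which vanishes for $u\leq a$. Then
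\[
\Dbar f=\psi''\,\bar\theta_0\wedge v+\psi'\,\Xi\wedge v,
\]
and both $f$ and $\Dbar f$ are square integrable on $\Omega$. The first term of $\Dbar f$ involves only indices $J\ni0$, for which $w_J\sum_{j\in J}r_j\geq\psi''$. The second term involves only indices $J\not\ni0$, for which $w_J\sum_{j\in J}r_j\geq\delta$.

On $\{a\leq u\leq c\}$, we have $0\leq\gamma\leq\lambda-1$, and hence $(1+\gamma)^{-1}\leq1-\gamma/\lambda$. Therefore
\[
0\leq\int_{\log|z|^2=u}\sum_K|s_K|^2_{h'}\,d\sigma\leq1-\frac{\mu(u)}{\lambda}.
\]
We apply \eqref{eq-L} in bidegree $(n,q+1)$, using \eqref{eq-psi}, \eqref{eq-norms}, and Lemma \ref{lem-radial}. This yields an $(n,q)$-form $y$ with $\Dbar y=\Dbar f$ and
\begin{align}
\|y\|^2&\leq\int_a^c\psi''e^{-\psi}\Big(1-\frac\mu\lambda\Big)du+\frac C\delta\int_a^c\psi'^2e^{-\psi}e^u\,du\notag\\
&\leq4I_0-\frac2\lambda(I_1+I_2)+C\delta^3I_0.\label{eq-y}
\end{align}
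The form $f-y$ is $\Dbar$-closed, and $\|f-y\|^2\leq CI_0$ because $\|f\|^2\leq4I_0$. Since $q\geq1$ and $R\geq\delta$, a second application of \eqref{eq-L} yields an $(n,q-1)$-form $x$ with
\begin{equation}\label{eq-x}
\Dbar x=f-y,\qquad\|x\|^2\leq CI_0/\delta.
\end{equation}
As $h'^*$ is locally bounded, the forms $x$ and $f-y$ are locally $L^2$ on $\{-\infty<u<c'\}$ for the Euclidean metric. By Lemma \ref{lem-known}(2), the equation in \eqref{eq-x} holds across $\{z_1=0\}$ there.

\smallskip
\emph{Step 4: Pairing.}
Let $0\leq\vartheta(u)\leq1$ be a smooth function that vanishes for $u$ close to or larger than $c'$. Set $\chi:=\vartheta\psi'e^{-\psi}$ and $\xi:=\chi(u)\xi_0$. The form $\xi$ is smooth and has compact support in $\{a\leq u<c'\}$. By \eqref{eq-pair} and \eqref{eq-x},
\begin{equation}\label{eq-three}
4\int\vartheta\kappa^2du=\Big|\int f\wedge\xi\Big|\leq\Big|\int y\wedge\xi\Big|+\Big|\int x\wedge\Dbar\xi\Big|.
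\end{equation}

Only the coefficients $y_{K'}$ contribute to $y\wedge\xi$, so $|y\wedge\xi|\leq\chi\sum_K|y_{K'}|_{h'}|s_K^\flat|_{h'^*}dV$. Using \eqref{eq-norms} and $I_1\leq I_0/10$, we obtain
\begin{align*}
\Big|\int y\wedge\xi\Big|&\leq\frac12\|y\|^2+\frac12\int_a^c\chi^2e^{\Psi}(1+e^u)^q(1+\mu)\,du\\
&\leq\frac12\|y\|^2+2I_0+2I_1+C\epsilon I_0.
\end{align*}

Since $\Dbar u\wedge\xi_0=0$ and $\Dbar_0\xi_0=0$, we have $\Dbar\xi=-\chi\,{}^t\Xi\wedge\xi_0$. Only the coefficients $x_J$ with $0\notin J$ contribute to $x\wedge\Dbar\xi$. Also, $h'^*\leq\lambda h_0^*$ on the support of $\xi$. Hence
\[
\Big|\int x\wedge\Dbar\xi\Big|\leq C\|x\|\Big(\int_a^c\chi^2e^\Psi e^u\,du\Big)^{1/2}\leq C\delta^{3/2}I_0.
\]

We insert these bounds and \eqref{eq-y} into \eqref{eq-three}. The resulting upper bound does not depend on $\vartheta$ or $c'$. Letting $c'\nearrow c$ and $\vartheta\nearrow1$, we find
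\[
4I_0\leq4I_0-\frac1\lambda(I_1+I_2)+2I_1+C\epsilon I_0,
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Suppose that the theorem fails for some $\eta$. Then there are radii $\rho_\nu\to0$ and metrics $h_\nu$ that satisfy the hypotheses with $\e=1/\nu$ but not the conclusion. After dividing $h_\nu$ by $1+C\rho_\nu$, we may assume that $h_\nu\leq h_0$. Let $b_\nu$, $\gamma_\nu$, $\Gamma_\nu$, and $\mu_\nu$ be the associated objects. Then
\[
b_\nu\to-\infty,\qquad\Gamma_\nu(b_\nu)\to0,\qquad\sup_{u\leq b_\nu}\Gamma_\nu(u)>\eta_1:=\min\{\eta,\log\lambda\}.
\]

For large $\nu$, let $a_\nu$ be the largest $u<b_\nu$ with $\Gamma_\nu(u)=\eta_1$, and set $L_\nu:=b_\nu-a_\nu$. Then $\Gamma_\nu\leq\eta_1$ on $[a_\nu,b_\nu]$. Set $\ell:=\eta_1/(200N)$. By \eqref{eq-lip}, for large $\nu$ we have
\begin{equation}\label{eq-lower}
L_\nu\geq100\,\ell,\qquad\Gamma_\nu(a_\nu+\ell/2)\geq\eta_1/2.
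\end{equation}
We will show that the second inequality is impossible. From now on, we omit the subscript $\nu$ where convenient.

\smallskip
\emph{Step 1: The averages of $\mu$ tend to zero.}
Fix a smooth function $\kappa_0$ with $\kappa_0=0$ on $(-\infty,0]$, $\kappa_0=1$ on $[\ell,\infty)$, and $\kappa_0'>0$ on $(0,\ell)$. We apply Proposition \ref{prop-key} with $\kappa(u):=\kappa_0(u-a)$ and $c:=(a+b)/2$. The quantity
\[
\epsilon=e^{b/4}\,e^{-L/8}(1+L/2)
\]
tends to zero, however large $L$ may be. Since $I_0\leq L/2$, we obtain
\begin{equation}\label{eq-A}
I_2\leq\tfrac65I_1+o(1)L.
\end{equation}

Set $M:=\int\kappa'\mu\,du$. For $u'\leq u\leq c$, convexity gives
\[
\mu(u)\leq\frac{b-u}{b-u'}\,\mu(u')+\mu(b).
\]
We multiply by $\kappa'(u')$ and integrate over $u'\in[a,u]$. Since $b-u'\geq L-\ell$ on the support of $\kappa'$, this gives
\[
\kappa(u)\mu(u)\leq\frac{b-u}{L-\ell}\,M+\mu(b).
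\]
We have $\mu(b)\leq e^{\Gamma(b)}-1\to0$, and $\phi\geq L/2-\ell$ on the support of $\kappa'$. Therefore
\[
I_1\leq\frac{3L^2}{8(L-\ell)}\,M+o(1)L,\qquad I_2\geq\Big(\frac L2-\ell\Big)M.
\]
As $\ell\leq L/100$, it follows that $I_1\leq\frac45I_2+o(1)L$. Combined with \eqref{eq-A}, this gives $I_2\leq\frac{24}{25}I_2+o(1)L$. Hence $I_2=o(1)L$, and so $M\to0$.

\smallskip
\emph{Step 2: The endomorphisms $\gamma_\nu$ tend to zero in $L^1$.}
By a dilation, we regard $\gamma_\nu|_{\{a_\nu<u<a_\nu+\ell\}}$ as an endomorphism of $p^*F$ on the fixed shell $W:=\{0<u<\ell\}$. Step 1 applies to each of the finitely many parallel forms that span the link. Thus
\[
\int_W\kappa_0'(u)\sum_s\sum_K\langle\gamma_\nu s_K,s_K\rangle_{h_0}\,dV\longrightarrow0.
\]
The vectors $s_K$ span the fibers almost everywhere, $\kappa_0'>0$ on $W$, and $\gamma_\nu\geq0$. Hence $\gamma_\nu\to0$ in measure. Since $\|\gamma_\nu\|\leq\lambda-1$ on $W$, the convergence holds in $L^1(W)$.

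\smallskip
\emph{Step 3: The contradiction.}
By \eqref{eq-lower}, there are points $z_\nu$ with $u(z_\nu)=a_\nu+\ell/2$ and covectors $e_\nu\in E^*_{z_\nu}$ such that
\[
|e_\nu|_{h_0^*}=1,\qquad|e_\nu|^2_{h_\nu^*}\geq e^{\eta_1/3}.
\]
After passing to a subsequence, $z_\nu$ converges on the blow-up to a point $\zeta\in D$. Extend $e_\nu$ with constant coefficients in a fixed holomorphic frame of $\widetilde E^*$ near $\zeta$.

For small $\beta>0$, the Euclidean ball $V_\nu$ with center $z_\nu$ and radius $\beta|z_\nu|$ lies in $\{a_\nu<u<a_\nu+\ell\}$. Its diameter on the blow-up is $O(\beta)$. Since $h_0$ is smooth there, $|e_\nu|^2_{h_0^*}\leq1+C\beta$ on $V_\nu$. The function $|e_\nu|^2_{h_\nu^*}$ is psh, so the sub-mean value inequality and Step 2 give
\[
e^{\eta_1/3}\leq(1+C\beta)\Big(1+\frac1{|V_\nu|}\int_{V_\nu}\|\gamma_\nu\|\Big)\longrightarrow1+C\beta.
\]
This is false for small $\beta$, and the proof is complete.
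\end{proof}

\section{Applications of Theorem \ref{thm-rigid}}\label{Sec-4}

We now pass from a single metric to sequences and deduce a criterion for non-approximability.

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
First let $K'\subset U\setminus\{0\}$ be compact. For a constant covector $e$, a point $z\in K'$, and small $\beta>0$, the sub-mean value inequality gives
\[
|e|^2_{h_\nu^*}(z)\leq\sup_{|z'-z|\leq\beta}|e|^2_{h^*}(z')+C\beta^{-2n}|e|^2\int_{|z'-z|\leq\beta}\|h_\nu^*-h^*\|.
\]
The metric $h^*$ is continuous and positive definite near $K'$. Choosing first $\beta$ and then $\nu$, we see that, for every $\eta'>0$, we have $h_\nu\geq(1-\eta')h$ on $K'$ for all large $\nu$.

Now take $\e$ from Theorem \ref{thm-rigid}, and choose $\rho<\e$ with $\overline\B_\rho\subset U$. We apply the above to $K'=\partial\B_\rho\cup(K\setminus\B_\rho)$ with $\eta'=\min\{\e,\eta\}$. Theorem \ref{thm-rigid} then gives the required inequality on $\B_\rho\setminus\{0\}$ as well.
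\end{proof}

In particular, for large $\nu$, the metrics $h_\nu$ and $h$ have the same square integrable germs at $0$. Every monotone approximation of $h$ by metrics satisfying (L) is therefore eventually equisingular at $0$.

\begin{cor}\label{cor-no}
Let $h$ be as in Theorem \ref{thm-rigid}, and assume that $h$ is unbounded near $0$. Then, on any neighborhood $U$ of $0$, there is no sequence of $C^2$ metrics $h_\nu\leq h$ such that $h_\nu^*\to h^*$ in $L^1_{\mathrm{loc}}(U\setminus\{0\})$ and $\ai\Theta_{h_\nu}\geq_\Nak-C\omega_{\st}\otimes\Id$ with $C$ independent of $\nu$.
\end{cor}

\begin{proof}
Suppose that such a sequence exists. The metrics $h_\nu e^{-C|z|^2}$ satisfy (L) by Lemma \ref{lem-known}(1), and $he^{-C|z|^2}$ satisfies the hypotheses of Theorem \ref{thm-rigid}. By Theorem \ref{thm-uniform}, $h_\nu\geq h/2$ on a punctured neighborhood of $0$ for large $\nu$. This contradicts the continuity of $h_\nu$ at $0$.
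\end{proof}

\section{On the existence of rigid singularities}\label{Sec-5}

It remains to find a Nakano positive metric to which Corollary \ref{cor-no} applies. The link must be Nakano semi-positive and spanned by parallel forms. At the same time, it must extend to a bundle on the blow-up that is trivial outside $D$. We construct the link first and the extension second.

Let $[\zeta_1:\zeta_2:\zeta_3]$ be homogeneous coordinates on $\PP^2$. Define the rank two bundle $F$ by
\[
0\longrightarrow\OO\xrightarrow{\ (\zeta_1,\,\zeta_2,\,\zeta_3^8)\ }\OO(1)^{\oplus2}\oplus\OO(8)\longrightarrow F\longrightarrow0.
\]
It is the pull-back of the orbifold tangent bundle of the weighted projective plane $\PP(1,1,8)$. Through the Euler sequence, the map $(x_1,x_2,x_3)\mapsto(x_1,x_2,\zeta_3^7x_3)$ induces a homomorphism
\[
s\colon T_{\PP^2}\to F,\qquad\text{that is,}\qquad s\in H^0(\PP^2,\Omega^1\otimes F).
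\]
It is an isomorphism over $\C^2=\{\zeta_3\neq0\}$.

\begin{lemm}\label{lem-link}
The bundle $F$ has a smooth Nakano semi-positive metric $h_F$ with $\nabla's=0$.
\end{lemm}

\begin{proof}
On $\C^2$, use the coordinates $w=(\zeta_1,\zeta_2)/\zeta_3$ and set $\varrho:=|w|^2$. Consider the $U(2)$-invariant form
\[
\omega_1:=\deldel P(\varrho),\qquad\text{where }P'(\varrho)=(1+\varrho^8)^{-1/8}.
\]
Its coefficients are $g_{i\bar j}=P'\delta_{ij}+P''\bar w_iw_j$. On the line $\{w_2=0\}$, they are
\begin{equation}\label{eq-g}
g_{1\bar1}=(1+|w_1|^{16})^{-9/8},\qquad g_{2\bar2}=(1+|w_1|^{16})^{-1/8},\qquad g_{1\bar2}=0.
\end{equation}
Hence $\omega_1$ is a K\"ahler form. We define $h_F$ over $\C^2$ by requiring $s$ to be an isometry. The equation $\nabla's=0$ then says that the Chern connection of $\omega_1$ is torsion-free, which holds because $\omega_1$ is K\"ahler.

\smallskip
\emph{Extension across $\{\zeta_3=0\}$.}
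By symmetry, it suffices to work in the chart $\zeta_1=1$, with coordinates $(\zeta_2,\zeta_3)$. Let $f_2,f_3$ be the frame of $F$ given by the second and third summands. Then $s(\partial/\partial\zeta_2)=f_2$ and $s(\partial/\partial\zeta_3)=\zeta_3^7f_3$. Consider the map
\[
\Pi\colon(\zeta_2,\zeta_3)\longmapsto(\zeta_2,\chi):=(\zeta_2,\zeta_3^8).
\]
Sending $f_2\mapsto\partial/\partial\zeta_2$ and $f_3\mapsto8\,\partial/\partial\chi$ identifies $F$ with $\Pi^*T_{\C^2}$ and $s$ with $d\Pi$.

Since $\varrho P'(\varrho)=(1+\varrho^{-8})^{-1/8}$, we can write $P(\varrho)=\log\varrho+Q(\varrho^{-8})$, where $Q$ is smooth near $0$ and $Q'(0)=1/64$. As $\varrho=(1+|\zeta_2|^2)/|\zeta_3|^2$, we obtain $\omega_1=\Pi^*\omega_2$ for $\zeta_3\neq0$, where
\[
\omega_2:=\deldel\Big(\log(1+|\zeta_2|^2)+Q\big(|\chi|^2(1+|\zeta_2|^2)^{-8}\big)\Big).
\]
This form is smooth and positive definite near $\{\chi=0\}$. Hence $h_F$ extends to a smooth metric on $F$ over $\PP^2$. By continuity, $\nabla's=0$ everywhere, and it suffices to check positivity over $\C^2$.

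\smallskip
\emph{Nakano semi-positivity.}
By $U(2)$-invariance, we may work at a point $(w_1,0)$. The curvature tensor
\[
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+\sum_{a,b}g^{\bar ba}\,\partial_ig_{k\bar b}\,\partial_{\bar j}g_{a\bar l}
\]
is symmetric in $i,k$ and in $j,l$. By invariance under rotations of $w_2$, it vanishes unless the index $2$ occurs equally often among $i,k$ and among $j,l$. The Nakano form is therefore
\[
\sum R_{i\bar jk\bar l}\,t^{ik}\overline{t^{jl}}=R_{1\bar11\bar1}|t^{11}|^2+R_{1\bar12\bar2}|t^{12}+t^{21}|^2+R_{2\bar22\bar2}|t^{22}|^2.
\]
The metric is diagonal along $\{w_2=0\}$ by \eqref{eq-g}, and $\log(1+|w_1|^{16})$ is subharmonic. Hence
\[
R_{1\bar1k\bar k}=-g_{k\bar k}\,\partial_1\partial_{\bar1}\log g_{k\bar k}\geq0\qquad(k=1,2).
\]
Finally, $\partial_2g_{2\bar1}=\partial_2g_{2\bar2}=0$ on this line, so $R_{2\bar22\bar2}=-\partial_2\partial_{\bar2}g_{2\bar2}=-2P''\geq0$.
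\end{proof}

\begin{prop}\label{prop-example}
There is a metric $h$ on $\B^3\times\C^2$ with a conical singularity at $0$ and link $(F,h_F)$, such that on $\B^3\setminus\{0\}$
\[
\ai\Theta_h\geq_\Nak0\qquad\text{and}\qquad C^{-1}|z|^{-6}\,\Id\leq h\leq C|z|^{-14}\,\Id.
\]
\end{prop}

\begin{proof}
\emph{Step 1: A deformation of $F$.}
Let $Y$ be the total space of $\OO_{\PP^2}(-2)$. We write $\OO(d)$ also for the pull-back to $Y$, and we let $\tau\in H^0(Y,\OO(-2))$ be the tautological section. Consider on $Y$ the maps
\begin{gather*}
\OO(4)\xrightarrow{\ \alpha\ }\OO(5)^{\oplus2}\oplus\OO(8)\oplus\OO(2)\xrightarrow{\ \beta\ }\OO(6),\\
\alpha={}^t(\zeta_1,\ \zeta_2,\ \zeta_3^4,\ \tau),\qquad\beta=(-\zeta_2,\ \zeta_1,\ -\tau,\ \zeta_3^4).
\end{gather*}
We have $\beta\alpha=0$, and neither $\alpha$ nor $\beta$ vanishes anywhere. Hence $E':=\ker\beta/\operatorname{im}\alpha$ is a vector bundle of rank two.

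On the zero section $\{\tau=0\}$, consider the map
\[
\OO(1)^{\oplus2}\oplus\OO(8)\ni(a_1,a_2,a_3)\longmapsto(\zeta_3^4a_1,\ \zeta_3^4a_2,\ a_3,\ \zeta_2a_1-\zeta_1a_2).
\]
It takes values in $\ker\beta$ and sends $(\zeta_1,\zeta_2,\zeta_3^8)$ to $\zeta_3^4\alpha$. It thus induces a homomorphism $F\to E'|_{\{\tau=0\}}$. Where $\zeta_3\neq0$, the map is onto $\ker\beta$. Where $\zeta_3=0$, its image is $\{(0,0,*,*)\}$, which is a complement of $\operatorname{im}\alpha$ in $\ker\beta$. Therefore $F\cong E'|_{\{\tau=0\}}$.

Extend $h_F$ to a smooth Hermitian metric on $E'$. Let $t$ be the tautological section of $\OO(-1)$ on the blow-up of $\C^3$, so that $z_i=t\zeta_i$. Let $(\widetilde E,h_1)$ be the pull-back of $E'$ and its metric under the squaring map $\tau=t^2$. Its restriction to $D$ is $(F,h_F)$.

\smallskip
\emph{Step 2: Triviality outside $D$.}
Outside $D$, multiplication by $t^d$ trivializes $\OO(d)$. In these trivializations,
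\[
\alpha={}^t(z_1,\ z_2,\ z_3^4,\ 1),\qquad\beta=(-z_2,\ z_1,\ -1,\ z_3^4).
\]
Thus $\widetilde E|_{\C^3\setminus\{0\}}$ has the holomorphic frame
\[
e_1:=[(1,0,-z_2,0)],\qquad e_2:=[(0,1,z_1,0)].
\]
The dual frame is $e_j^*=x_j-z_jx_4$, where $x_1,\dots,x_4$ are the fiber coordinates of the trivialized middle term.

The original fiber coordinates $\tilde x_i$ are related to these by
\[
(x_1,x_2,x_3,x_4)=(t^5\tilde x_1,\ t^5\tilde x_2,\ t^8\tilde x_3,\ t^2\tilde x_4).
\]
In the original coordinates,
\[
e_1=[(t^{-5},0,-t^{-7}\zeta_2,0)],\quad e_2=[(0,t^{-5},t^{-7}\zeta_1,0)],\quad e_j^*=t^5\tilde x_j-t^3\zeta_j\tilde x_4.
\]
Hence $|e_j|_{h_1}\leq C|z|^{-7}$ and $|e_j^*|_{h_1^*}\leq C|z|^3$ on $\B^3\setminus\{0\}$. Using the frame $e_1,e_2$, we regard $h_1$ as a metric on the trivial bundle. It satisfies $C^{-1}|z|^{-6}\Id\leq h_1\leq C|z|^{-14}\Id$.

\smallskip
\emph{Step 3: The curvature.}
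We work over finitely many relatively compact affine charts of $\PP^2$, with coordinates $y=(y_1,y_2)$ and bounded fiber coordinates. Consider the tensor $\sum_i\partial_{y_i}\otimes v_i+\partial_\tau\otimes v_\tau$, and set $v':=(v_1,v_2)$. For $\tau=0$ and $v_\tau=0$, the Nakano form of $E'$ on this tensor is that of $h_F$, which is non-negative. By smoothness, it is in general at least
\[
-C\big(|\tau||v'|^2+|v'||v_\tau|+|v_\tau|^2\big).
\]
Under $\tau=t^2$, the tensor $\partial_t\otimes v_t$ corresponds to $v_\tau=2tv_t$. The Nakano form of $h_1$ is therefore at least $-C(|t|^2|v'|^2+|v_t|^2)$.

In the same coordinates, $\omega_{\st}$ is comparable to $|t|^2|dy|^2+|dt|^2$. Hence $\ai\Theta_{h_1}\geq_\Nak-C_1\omega_{\st}\otimes\Id$ on $\B^3\setminus\{0\}$ for some $C_1$. The metric $h:=h_1e^{-C_1|z|^2}$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
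Write $z=(z',z'')\in\C^3\times\C^{n-3}$. Let $h^{(2)}$ be the metric of Proposition \ref{prop-example}, and set
\[
h(z):=\big(h^{(2)}(z')\oplus\Id_{r-2}\big)\,e^{-|z|^2}.
\]

(a) The metric $h$ is smooth on $\B^n\setminus Z$ and satisfies $\ai\Theta_h\geq_\Nak\omega_{\st}\otimes\Id$ there. Since $(h^{(2)})^*=O(|z'|^6)$, the dual metric $h^*$ extends continuously across $Z$. For a local holomorphic section $e$ of the dual bundle, $\log|e|_{h^*}$ is psh outside $Z$ and $|e|_{h^*}$ is continuous. Hence $h$ is Griffiths semi-positive. Condition (A) holds with $\Sigma_\nu=Z$ and $h_\nu=h$, and Condition (L) follows from Lemma \ref{lem-known}(1).

(b) Suppose that such a sequence exists. We may assume that $U=U'\times U''$ with $0\in U'\subset\C^3$, and that $h_\nu^*\to h^*$ in $L^1(U)$. By Fubini's theorem, a subsequence converges in $L^1$ on some slice $U'\times\{z''\}$. The curvature bound and the inequality $h_\nu\leq h$ restrict to this slice.

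On the slice, $h$ is unbounded and has a conical singularity. Its link is $F\oplus\OO^{\oplus(r-2)}$, with a constant multiple of the metric $h_F\oplus\Id$. This link is spanned by parallel forms, namely the $1$-form $s$ of Lemma \ref{lem-link} and the constant sections of $\OO^{\oplus(r-2)}$. Both degrees are at most $3-2=1$, as required by Definition \ref{def-cone}. This contradicts Corollary \ref{cor-no}.

Finally, suppose that $C^2$ metrics $h_\nu$ increase to $h$ almost everywhere. Then $h^*\leq h_\nu^*\leq h_1^*$, so $h_\nu^*\to h^*$ in $L^1_{\mathrm{loc}}$ by dominated convergence. A sequence as in (S) also has its Nakano curvature locally bounded below, uniformly in $\nu$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-proj}]
Choose a coordinate ball $\B^3$ centered at $x$ on which $E$ and $A$ are trivial. Let $h$ be the metric of Theorem \ref{thm-main} on $E|_{\B^3}$. Using a cut-off function, we obtain a metric $H_0$ on $E$ that is smooth on $X\setminus\{x\}$ and equals $h$ near $x$. Its Nakano curvature on $X\setminus\{x\}$ is at least $-C\omega\otimes\Id$ for some $C$.

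Let $h_A$ be a smooth metric on $A$ with positive curvature, and set $H:=H_0\otimes h_A^k$. For large $k$, we have $\ai\Theta_H\geq_\Nak\omega\otimes\Id$ on $X\setminus\{x\}$. Condition (A) holds with $\Sigma_\nu=\{x\}$ and the constant sequence.

Near $x$, we have $H=he^{-k\varphi}$ for a smooth function $\varphi$. If $H_\nu$ were a sequence as in (S), then the metrics $H_\nu e^{k\varphi}$ would increase to $h$ almost everywhere near $x$, with Nakano curvature uniformly bounded below. This contradicts Theorem \ref{thm-main}(b).
\end{proof}

\end{document}
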